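\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\gL}{\mathfrak{g}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Nonwandering asymptotically harmonic manifolds]{Asymptotically harmonic manifolds with nonwandering geodesic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

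\begin{abstract}
Zimmer proved that a compact asymptotically harmonic manifold is flat or locally symmetric of rank one if it satisfies one of four conditions, among them nonpositive curvature and Gromov hyperbolicity of the universal cover. We show that compactness can be replaced by finite volume, and even by the assumption that the geodesic flow is nonwandering. No bound on the curvature is required. We also add a fifth condition: some pair of opposite horospheres has bounded intersection. Along the way we prove that every asymptotically harmonic manifold is real analytic.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete Riemannian manifold without conjugate points and let $X$ be its universal Riemannian cover. A unit vector $v \in SX$ determines a geodesic $\gamma_v$, a Busemann function
\begin{align*}
b_v(x) = \lim_{t\rightarrow \infty} d(\gamma_v(t),x)-t,
\end{align*}
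and a horosphere $H_v=\{b_v=0\}$. One calls $M$ \emph{asymptotically harmonic} if every $b_v$ is $C^2$ and $\Delta b_v \equiv h$ for a constant $h$ independent of $v$. Flat manifolds and rank one locally symmetric spaces of noncompact type have this property. So do the nonsymmetric Damek--Ricci spaces~\cite{DR92}, but it is expected that a large fundamental group rules out such examples.

Zimmer~\cite[Theorem 1]{Zim12} confirmed this for compact $M$ under any one of four additional conditions. The goal of this paper is to remove compactness from his theorem. Recall that the geodesic flow $g^t$ is \emph{nonwandering} if every nonempty open set $U \subset SM$ meets $g^tU$ for arbitrarily large $t$. By Poincar\'e recurrence this holds when $M$ has finite volume. It also holds for many manifolds of infinite volume.

\begin{theorem}
\label{thm:main}
Let $M$ be an asymptotically harmonic manifold with universal Riemannian cover $X$ and $\Delta b_v \equiv h$. Assume that $M$ has finite volume or, more generally, that the geodesic flow on $SM$ is nonwandering. Assume also one of the following:
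\begin{enumerate}
\item $\nabla^2 b_v(p) + \nabla^2 b_{-v}(p)$ has corank one for some $p \in X$ and $v \in S_pX$,
\item $M$ has no focal points,
\item $X$ is Gromov hyperbolic,
\item $\liminf_{R \rightarrow \infty} e^{-hR}\vol B_R(p) < \infty$ for some $p \in X$,
\item $H_v \cap H_{-v}$ is bounded for some $v \in SX$.
\end{enumerate}
Then $M$ is flat or a rank one locally symmetric space of noncompact type.
\end{theorem}

\begin{remark}
Nothing is assumed about the curvature tensor or the injectivity radius. If $M$ is compact, then $h$ is the volume growth entropy~\cite[Section 4]{Zim12}, so Theorem~\ref{thm:main} contains Zimmer's theorem. The nonsymmetric Damek--Ricci spaces satisfy all five conditions, so the hypothesis on the flow cannot simply be omitted.
\end{remark}

\begin{remark}
One would like to omit conditions (1)--(5) as well, and we do not achieve this. Theorem~\ref{thm:main} leaves out the nonflat manifolds in which \emph{every} pair of opposite horospheres has unbounded intersection. In particular, we do not prove that a compact asymptotically harmonic manifold with $h=0$ is flat.
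\end{remark}

In the compact case one shows that the geodesic flow is Anosov and then quotes Foulon and Labourie~\cite{FL92}, Benoist, Foulon, and Labourie~\cite{BFL92}, and Besson, Courtois, and Gallot~\cite{BCG95}. These are theorems about compact manifolds and we use none of them, so our proof is new even when $M$ is compact. It starts from the following result, which involves no quotient.

\begin{theorem}
\label{thm:analytic}
Every simply connected asymptotically harmonic manifold $X$ is a real analytic Riemannian manifold. Moreover, each of the conditions (3), (4), (5) in Theorem~\ref{thm:main} implies condition (1).
\end{theorem}

The second assertion should be compared to work of Knieper and Peyerimhoff~\cite{KP15}. Assuming that the curvature tensor and its covariant derivative are bounded, they prove that rank one, Gromov hyperbolicity, and purely exponential volume growth are equivalent.

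Using recurrence, we show that the boundary $\partial X$ carries a natural analytic structure. The normal form of a single deck transformation then produces a flow on $\partial X$ that preserves cross ratios, and from this we identify $\partial X$ with the boundary of a symmetric space. The last step recovers $X$ from its boundary. It is a consequence of the maximum principle and again involves no quotient. The endomorphism $V$ and the Gromov product $(\xi|\eta)$ in the statement are defined in Sections~\ref{sec:prelim} and~\ref{sec:main}.

\begin{theorem}
\label{thm:moebius}
Let $X$ be a simply connected asymptotically harmonic manifold with $\inf \det V>0$, and let $Y$ be a rank one symmetric space of noncompact type. Suppose that $\partial X$ can be identified with $\partial Y$ by a homeomorphism in such a way that
\begin{align}
\label{eq:moebius}
(\xi|\eta) = \tau\, (\xi|\eta)^Y + a(\xi)+a(\eta) \qquad (\xi \neq \eta)
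\end{align}
for a constant $\tau>0$ and a continuous function $a$. Then $X$ is homothetic to $Y$.
\end{theorem}

\subsection{Applications:} Let $X$ be a Hadamard manifold of pinched negative curvature, with harmonic measures $\omega_x$ at infinity. Let $\delta_\omega(x,y)$ be the oscillation of $\log (d\omega_x/d\omega_y)$. Fox~\cite[Theorem A]{Fox26} proved that if $X$ has a compact quotient, then $\delta_\omega$ is proportional to $d$ exactly when $X$ is symmetric. If the quotient only has finite volume, he showed that proportionality makes $X$ asymptotically harmonic~\cite[Theorem F]{Fox26}. Together with Theorem~\ref{thm:main} this gives:

\begin{corollary}
Let $M$ be a complete manifold of finite volume and pinched negative curvature. If $\delta_\omega = c\,d$ on its universal cover for some $c>0$, then $M$ is locally symmetric.
\end{corollary}

\subsection{Some History:} For finite volume asymptotically harmonic manifolds without focal points, Zimmer~\cite{Zim11} showed that the metric is flat or the geodesic flow is Anosov. Heber~\cite{Heb06} classified the homogeneous Einstein examples. Knieper~\cite{Kni12} proved the analogue of Zimmer's theorem for harmonic manifolds, and Wan~\cite{Wan26} has recently shown that all compact harmonic manifolds are locally symmetric.

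Several of our tools come from earlier work. For harmonic manifolds with compact quotient, Wan~\cite[Section 4]{Wan26} finds an open set of analytic directions by means of a determinant equation, and propagates analyticity through $X$ by Fourier series. Proposition~\ref{prop:generic} and the first step of Proposition~\ref{prop:boundary} carry that argument over to our setting. (Harmonic metrics are Einstein, hence analytic; here analyticity has to be proved first.) Under their curvature bounds, Knieper and Peyerimhoff~\cite{KP15,KP16} obtained the constancy of $\det V$, Gromov hyperbolicity, and the Jacobian formula in Proposition~\ref{prop:boundary}. The pseudo-Riemannian metric on the space of geodesics goes back to Kanai~\cite{Kan88} and is central in~\cite{BFL92}. Two-transitive groups are used to recognize rank one boundaries in~\cite{BS14}, and points are attached to M\"obius metrics by an extremal problem in~\cite{Bis15}.

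\section{Preliminaries}
\label{sec:prelim}

From now on $X$ is an oriented, simply connected, asymptotically harmonic manifold of dimension $n \geq 2$ with $\Delta b_v \equiv h$, and $o \in X$ is a base point.

\subsection{Busemann functions:} We start with a result of Ranjan and Shah; see also~\cite[Section 2.2]{Zim12}.

\begin{theorem}\cite[Theorem 5.1]{RS03}
Each $b_v$ is smooth, and $v \rightarrow b_v$ is a continuous map from $SX$ to $C^\infty(X)$.
\end{theorem}

The integral curves of $-\nabla b_v$ are unit speed geodesics. If $w=-\nabla b_v(q)$, then $b_v$ decreases at unit rate along $\gamma_w$, so $b_v-b_v(q) \leq b_w$ with equality at $q$. The difference is harmonic, hence $b_w=b_v-b_v(q)$. Put $\partial X=S_oX$. It follows that every Busemann function agrees up to a constant with a unique $b_\xi$, $\xi \in \partial X$, and that
\begin{align*}
(x,\xi) \rightarrow F_x(\xi) := -\nabla b_\xi(x)
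\end{align*}
is a homeomorphism $X \times \partial X \rightarrow SX$. For $v=F_x(\xi)$ write $v^+=\xi$, and put $v^-=(-v)^+$. We also have
\begin{align}
\label{eq:distance}
d(x,y)=\max_{\xi \in \partial X} \big( b_\xi(x)-b_\xi(y) \big).
\end{align}
An isometry $\sigma$ acts on $\partial X$ by the rule $F_{\sigma x} \circ \sigma = D\sigma \circ F_x$. We denote the flow of $-\nabla b_\xi$ by $\phi^\xi_t$. It identifies $X$ with the product of a horosphere and $\RR$, so horospheres are connected.

\subsection{The endomorphisms $B$ and $V$:} For $v \in S_pX$ let $B(v)$ be the restriction of $\nabla^2 b_v(p)$ to $v^\bot$, and let
\begin{align*}
V(v)=B(v)+B(-v).
\end{align*}
Condition (1) of Theorem~\ref{thm:main} says that $\det V$ is not identically zero. The following facts are proved in~\cite[Sections 2.3 and 3.2]{Zim12}; the last one is due to Heber, Knieper, and Shah~\cite{HKS07}.

\begin{lemma}
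\label{lem:basic}
The tensors $-B(g^tv)$ and $B(-g^tv)$ solve the Riccati equation $U'+U^2+R=0$ along $\gamma_v$. We have $b_v+b_{-v} \geq 0$, $V \geq 0$, and $\tr V=2h$. The function $\det V$ is invariant under the geodesic flow.
\end{lemma}

We call a normal Jacobi field $J$ along $\gamma_v$ \emph{stable} if $J'=-B(g^tv)J$ and \emph{unstable} if $J'=B(-g^tv)J$. If $z \perp \nabla b_\xi$, then $t \rightarrow D\phi^\xi_t(z)$ is a stable Jacobi field.

\subsection{Jacobi tensors:} We identify the normal spaces along $\gamma_v$ by parallel transport. Let $\JJ(t)$ be the Jacobi tensor with $\JJ(0)=\Id$ and $\JJ'(0)=-B(v)$, so that $\det \JJ(t)=e^{-ht}$. For $t>0$ put
\begin{align*}
L(t)=\int_0^t \big(\JJ(s)^*\JJ(s)\big)^{-1}ds, \qquad N_t(v)=L(t)^{-1}.
\end{align*}
Then $N_t(v)$ is positive definite and decreasing in $t$. By reduction of order, the Jacobi tensor with initial value $\Id$ and initial derivative $-B(v)+D$ is
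\begin{align}
\label{eq:reduction}
\JJ(s)\big(\Id+L(s)D\big).
\end{align}
For $D=-N_t(v)$ it vanishes at time $t$. Hence
\begin{align}
\label{eq:hessian}
\text{the Hessian of } d(\cdot,\gamma_v(t)) \text{ on } v^\bot \text{ is } B(v)+N_t(v).
\end{align}
Let $A_v$ be the Jacobi tensor with $A_v(0)=0$ and $A_v'(0)=\Id$. If we subtract the tensor vanishing at time $t$ from the unstable tensor with initial value $\Id$, we get $A_v\cdot(V(v)+N_t(v))$. Taking determinants at time $t$ gives
\begin{align}
\label{eq:density}
\det A_v(t)=\frac{e^{ht}}{\det\big(V(v)+N_t(v)\big)}.
\end{align}

\section{Analyticity}

\begin{proposition}
\label{prop:metric}
$X$ has a real analytic structure in which the metric, the Busemann functions, and the isometries are analytic.
\end{proposition}

\begin{proof}
Fix $p \in X$ and let $N=n(n+1)/2$. Choose $v_1,\dots,v_N \in S_pX$ such that $v_1,\dots,v_n$ is a basis of $T_pX$ and the $v_i \otimes v_i$ form a basis of the symmetric tensors. Put $u_i=b_{v_i}$, and use $u_1,\dots,u_n$ as coordinates near $p$. The equations
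\begin{align*}
\sum_{a,b} g^{ab}\,\partial_a u_i\, \partial_b u_i=1 \qquad (1 \leq i \leq N)
\end{align*}
form a nonsingular linear system for the $g^{ab}$ near $p$. So $g^{ab}=G^{ab}(\partial u)$, where the $G^{ab}$ are rational functions of the first derivatives of $u=(u_{n+1},\dots,u_N)$. Each coordinate function has Laplacian $h$, so the equations $\Delta u_i=h$ read
\begin{align*}
\sum_{a,b} G^{ab}(\partial u)\,\partial_a\partial_b u_i+h\sum_a \partial_a u_i=h \qquad (n<i\leq N).
\end{align*}
This is an analytic system for $u$. It is elliptic, because its linearization has principal symbol $\abs{\zeta}^2\Id$. Smooth solutions of such systems are analytic~\cite[Section 6.7]{Mor66}. Thus the metric is analytic in these coordinates, and so is every function with constant Laplacian. In particular the transition maps between two such charts are analytic. Isometries permute the charts.
\end{proof}

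Next we study the dependence of $B(v)$ on $v$. For a symmetric endomorphism $S$ of $v^\bot$, let $\JJ_S$ be the Jacobi tensor along $\gamma_v$ with $\JJ_S(0)=\Id$ and $\JJ_S'(0)=-S$.

\begin{lemma}
\label{lem:unique}
For a dense set of $v \in SX$, the only symmetric $S$ satisfying $\det \JJ_S(t)=e^{-ht}$ for all $t \geq 0$ is $S=B(v)$.
\end{lemma}

\begin{proof}
For $\epsilon>0$ the set $U_\epsilon=\{v : \tr N_t(v)<\epsilon \text{ for some } t\}$ is open. We claim that it is dense. Let $v \in S_pX$ and let $K$ be a small closed ball about $p$. The functions $b^j=d(\cdot,\gamma_v(j))-j$ converge to $b_v$ locally uniformly, so $\Delta b^j-h \rightarrow 0$ as distributions. Hence for large $j$ there is $x_j \in K$ with $\Delta b^j(x_j)-h<\epsilon$. By~\eqref{eq:hessian}, the unit vector $w_j$ at $x_j$ pointing to $\gamma_v(j)$ lies in $U_\epsilon$. If $w$ is a limit point of the $w_j$, then $b_v$ decreases at unit rate along $\gamma_w$. So $w=-\nabla b_v(x)$ for some $x \in K$, and $w$ is close to $v$. This proves the claim.

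By Baire's theorem, $N_t(v) \rightarrow 0$ for a dense set of $v$. Fix such a $v$ and a solution $S$, and put $D=B(v)-S$. By~\eqref{eq:reduction}, $\det(\Id+L(t)D)=1$ for all $t \geq 0$. So the symmetric matrix $\Id+L(t)^{1/2}DL(t)^{1/2}$ is never singular, and therefore stays positive definite. Thus $D>-N_t(v)$ for all $t>0$, which gives $D \geq 0$. Differentiating the determinant at $t=0$ gives $\tr D=0$. Hence $D=0$.
\end{proof}

Let $\Reg \subset SX$ be the largest open set on which $B$ is analytic. It is invariant under isometries.

\begin{proposition}
\label{prop:generic}
$\Reg$ is dense in $SX$.
\end{proposition}

\begin{proof}
Let $\pi:E \rightarrow SX$ be the bundle of symmetric endomorphisms of $v^\bot$. The functions $\Phi_t(v,S)=\det \JJ_S(t)-e^{-ht}$ are analytic on $E$ and vanish on the graph of $B$. Let $O \subset SX$ be open and nonempty. Among the analytic submanifolds of $E$ containing the graph of $B$ over some nonempty open set $O' \subset O$, choose one of least dimension, say $\Sigma$. After shrinking $\Sigma$ and $O'$, we may assume that $\Sigma$ is a connected coordinate chart.

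An analytic function $f$ on $\Sigma$ that vanishes on the graph over $O'$ is identically zero. Otherwise, take a partial derivative of $f$ of least order that is nonzero somewhere on the graph. Then a derivative of the preceding order vanishes on the graph and has nonzero differential at one of its points. Its zero set contradicts the choice of $\Sigma$.

It follows that every $\Phi_t$ vanishes on $\Sigma$. Considering minors of the differential, it also follows that $\pi|_\Sigma$ attains its maximal rank at some point of the graph. Near that point $\pi|_\Sigma$ has constant rank and a continuous section, so it is a submersion. By Lemma~\ref{lem:unique}, a dense set of its fibers are single points. So it is a local analytic diffeomorphism, with inverse $B$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\subsection{Outline of Proof} If $n=2$, then $B \equiv h$ and the Riccati equation shows that the curvature is $-h^2$. So in Theorem~\ref{thm:main} we may assume $n \geq 3$. Write $M=X/\Gamma$. We call $v \in SX$ \emph{recurrent} if there are $t_i \rightarrow \infty$ and $\sigma_i \in \Gamma$ with $D\sigma_i(g^{t_i}v) \rightarrow v$. By Baire's theorem, the flow on $SM$ is nonwandering if and only if the recurrent vectors are dense. The main case of the theorem is the following.

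\begin{proposition}
\label{prop:rank_one}
Suppose $n \geq 3$, the recurrent vectors are dense, and $\det V \not\equiv 0$. Then $X$ is a rank one symmetric space of noncompact type.
\end{proposition}

In Subsections~\ref{subsec:bounded} and~\ref{subsec:growth} we show that each of (3), (4), (5) implies $\det V \not\equiv 0$. Together with Proposition~\ref{prop:metric}, this proves Theorem~\ref{thm:analytic}. Subsection~\ref{subsec:focal} treats condition (2). The proof of Proposition~\ref{prop:rank_one} begins in Subsection~\ref{subsec:rankone} and occupies the rest of the paper.

\subsection{Opposite horospheres}
\label{subsec:bounded}

For $v \in S_pX$ put $P(v)=H_v \cap H_{-v}$.

\begin{lemma}
\label{lem:point}
If $p$ lies in a compact, relatively open subset $K$ of $P(v)$, then $P(v)=\{p\}$.
\end{lemma}

\begin{proof}
The set $K$ is a compact real analytic set. So it is triangulable~\cite{Loj64}, and hence a retract of an open neighborhood $U \subset H_v$. We may assume that $\overline{U}$ is compact and $\overline{U} \cap P(v)=K$. Then $b_{-v}>\epsilon$ on the frontier of $U$, for some $\epsilon>0$.

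For $T>0$ let $f_T$ be the restriction of $d(\cdot,\gamma_v(-T))-T$ to $H_v$. This is a smooth proper function, and it decreases to $b_{-v}$ as $T \rightarrow \infty$. If $x$ is a critical point of $f_T$, then the geodesic from $x$ to $\gamma_v(-T)$ is tangent to $\nabla b_v$. It is therefore part of $\gamma_v$, and $x=p$. The Hessian of $f_T$ at $p$ is $V(v)+N_T(-v)>0$. By Morse theory, $D_T=\{f_T \leq \epsilon\}$ is a closed disc. It contains $p$ and misses the frontier of $U$, so $D_T \subset U$.

Every compact subset of $P(v)$ lies in $D_T$ for large $T$. So $P(v)=K$, and the identity map of $K$ factors through a disc. Thus $K$ is contractible. But a nonempty compact real analytic set of dimension $k$ has a nonzero fundamental class in $H_k(K;\mathbb{Z}/2)$, by a theorem of Borel and Haefliger~\cite{BoH61}. So $k=0$ and $K$ is a point.
\end{proof}

\begin{proposition}
If $P(v_0)$ is bounded for some $v_0 \in SX$, then $\det V \not\equiv 0$.
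\end{proposition}

\begin{proof}
Choose an open ball containing $P(v_0)$. For $v$ near $v_0$, the set $P(v)$ misses the boundary of this ball, so $P(v)$ is a point by Lemma~\ref{lem:point}. By Proposition~\ref{prop:generic} there is an open set of such $v$ on which $B(v)$ and $B(-v)$ are analytic and $V$ has constant rank.

Suppose $\det V \equiv 0$. On a smaller open set, choose an analytic unit vector field $z(v) \in \ker V(v)$. Let $v(s)$ be a curve in this set, with foot point $x(s)$, such that
\begin{align*}
x'=z(v), \qquad \frac{Dv}{ds}=-B(v)x'=B(-v)x'.
\end{align*}
Put $w=v(0)$. By uniqueness for ordinary differential equations along the curve $x(s)$, we get $v(s)=-\nabla b_{w}(x(s))=\nabla b_{-w}(x(s))$. Since $x' \perp v$, the nonconstant curve $x(s)$ lies in $P(w)$. This is a contradiction.
\end{proof}

Suppose that $X$ is Gromov hyperbolic. If $x \in P(v)$, then
\begin{align*}
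d(x,\gamma_v(T))+d(x,\gamma_v(-T))-2T \rightarrow 0,
\end{align*}
so $x$ lies within a uniform distance of $\gamma_v$. As $b_v(x)=0$, the set $P(v)$ is bounded. Thus (3) implies (5), and (5) implies (1).

\subsection{Volume growth}
\label{subsec:growth}

\begin{proposition}
If $\det V \equiv 0$, then $e^{-hR}\vol B_R(p) \rightarrow \infty$ for every $p \in X$.
\end{proposition}

\begin{proof}
Fix $v \in S_pX$ and let $\varphi(t)=e^{-ht}\det A_v(t)$. Given $t>0$, put $w=-g^tv$ and $\beta=\tr N_t(w)$. By~\eqref{eq:hessian}, the sphere of radius $t$ about $p$ has mean curvature $h+\beta$ at $\gamma_v(t)$. So $\varphi'(t)=\beta\varphi(t)>0$. Constancy of the Wronskian gives $\det A_w(t)=\det A_v(t)$. Since $V(w)$ is singular and has trace $2h$, Equation~\eqref{eq:density} yields
\begin{align*}
\frac{1}{\varphi(t)}=\det\big(V(w)+N_t(w)\big) \leq \beta(2h+\beta)^{n-2}.
\end{align*}
Considering the cases $\beta \leq 1$ and $\beta \geq 1$, we get $\varphi'(t) \geq \min\{(2h+1)^{2-n},\varphi(1)\}$ for $t \geq 1$. So $\varphi$ increases to infinity for every $v$. Now integrate over $v \in S_pX$ and $t \in [R-1,R]$, and use monotone convergence.
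\end{proof}

\subsection{No focal points}
\label{subsec:focal}

Here we follow~\cite[Section 3.3]{Zim12}. Suppose that $X$ has no focal points and that the recurrent vectors are dense. Then $B \geq 0$~\cite{Esc77}. If $h=0$, then $B \equiv 0$, and $X$ is flat by the Riccati equation.

Let $h>0$. Then $X$ is not a Riemannian product: if $v_1,v_2$ are unit vectors tangent to different factors, the Busemann function of $(v_1+v_2)/\sqrt{2}$ is $(b_{v_1}+b_{v_2})/\sqrt{2}$, and its Laplacian is $\sqrt{2}h$. Nor is $X$ an irreducible symmetric space of higher rank~\cite[Section 3.3]{Zim12}.

Suppose $\det V \equiv 0$. Then every geodesic carries a nonzero Jacobi field that is both stable and unstable. Since $B \geq 0$, this field is parallel. But Watkins~\cite{Wat13} proved that a complete, simply connected, irreducible manifold without focal points is a symmetric space, provided that its recurrent vectors are dense and every geodesic carries a nonzero parallel normal Jacobi field. Its rank is then at least two, a contradiction. So $\det V \not\equiv 0$.

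\subsection{The ``rank one'' case:}
\label{subsec:rankone}

The next estimate takes the place of curvature bounds. Write $\norm{J}_V=\ip{VJ,J}^{1/2}$.

\begin{lemma}
\label{lem:contract}
Suppose $\det V(v) \geq \delta>0$, and put $\lambda=\delta(2h)^{2-n}/2$. Then the eigenvalues of $V$ along $\gamma_v$ lie in $[2\lambda,2h]$. The function $e^{\lambda t}\norm{J(t)}_V$ is nonincreasing if $J$ is stable, and $e^{-\lambda t}\norm{J(t)}_V$ is nondecreasing if $J$ is unstable.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:basic}. With $U=-B(g^tv)$, both $U$ and $U+V$ solve the Riccati equation, so $V'=-UV-VU-V^2$. Hence the derivative of $\ip{VJ,J}$ is $-\norm{VJ}^2$ if $J'=UJ$, and $\norm{VJ}^2$ if $J'=(U+V)J$. Finally $\norm{VJ}^2 \geq 2\lambda\ip{VJ,J}$.
\end{proof}

\begin{proposition}
\label{prop:constant}
If the recurrent vectors are dense and $\det V \not\equiv 0$, then $\det V$ is a positive constant.
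\end{proposition}

\begin{proof}
Let $v_0 \in S_pX$ with $\det V(v_0)>0$. Choose a ball $U$ about $p$ and a neighborhood $W$ of $v_0^+$ such that $\det V(F_x(\xi)) \geq \delta>0$ on $U \times W$. Suppose that $(x,\xi) \in U \times W$ and that $v=F_x(\xi)$ is recurrent, with sequences $t_i$ and $\sigma_i$.

Given $y \in U$, push a path in $U$ from $x$ to $y$ along the flow $\phi^\xi$ into the horosphere through $x$. Let $y'$ be its new endpoint. The bound $\det V \geq \delta$ persists along the new path, so $d(\phi^\xi_tx,\phi^\xi_ty') \rightarrow 0$ by Lemma~\ref{lem:contract}. Thus $\sigma_i\phi^\xi_{t_i}y' \rightarrow x$ and $\sigma_i\xi \rightarrow \xi$, that is, $D\sigma_i(g^{t_i}F_{y'}(\xi)) \rightarrow v$. Since $\det V$ is continuous and invariant, $\det V(F_y(\xi))=\det V(v)$. By density, $\det V(F_x(\xi))$ is independent of $x \in U$ for every $\xi \in W$.

So near $v_0$ the value $\det V(v)$ depends only on $v^+$. As $V(-v)=V(v)$, it also depends only on $v^-$. Now the restriction of $b_{v_0^-}$ to $H_{v_0}$ has a nondegenerate minimum at $p$. For $\eta$ near $v_0^-$, the restriction of $b_\eta$ therefore has a critical point $x$ near $p$. There $\nabla b_\eta=-\nabla b_{v_0}$, the sign being determined by continuity. So $u=F_x(v_0^+)$ is close to $v_0$, with $u^+=v_0^+$ and $u^-=\eta$. It follows that $\det V$ is constant near $v_0$. The set $\{\det V=\det V(v_0)\}$ is thus open and closed.
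\end{proof}

\begin{proposition}
\label{prop:hyperbolic}
Suppose $\inf \det V>0$. Then $X$ is Gromov hyperbolic, and $\partial X$ is equivariantly homeomorphic to its Gromov boundary. For $\xi \neq \eta$ in $\partial X$ there is exactly one orbit of the geodesic flow with $v^+=\xi$ and $v^-=\eta$.
\end{proposition}

\begin{proof}
Let $J$ be a normal Jacobi field with $J(0)=0$. Since $V$ is invertible, $J=J^u-J^s$ with $J^u$ unstable, $J^s$ stable, and $J^u(0)=J^s(0)$. For $R \geq 0$ and $t \geq R+1$, Lemma~\ref{lem:contract} gives
\begin{align*}
\norm{J(t)}_V \geq (1-e^{-2\lambda})\norm{J^u(t)}_V \geq \tfrac12(1-e^{-2\lambda})e^{\lambda(t-R)}\norm{J(R)}_V.
\end{align*}
So there is $C>0$ with the following property. For every $p \in X$ and $r \geq 1$, radial projection from $X \setminus B_{R+r}(p)$ to the sphere of radius $R$ multiplies lengths by at most $Ce^{-\lambda r}$. Hence $X$ has an exponential divergence function, and it is Gromov hyperbolic by~\cite[III.H.1.26]{BrH99}.

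The same estimate shows that distinct rays from $o$ do not stay at bounded distance. So the natural continuous surjection from $S_oX$ to the Gromov boundary is a homeomorphism. It is equivariant, since by Lemma~\ref{lem:contract} two rays with the same $v^+$ approach each other after a shift of time.

Distinct boundary points are joined by a geodesic~\cite[III.H.3.2]{BrH99}. If $v$ and $w$ have the same endpoints, then $b_v+b_{-v}$ and $b_w+b_{-w}$ differ by a constant. Both have minimum zero, so they are equal, and $\gamma_w$ meets $P(v)$. By Subsection~\ref{subsec:bounded}, $P(v)$ is a point. So $w$ lies on the orbit of $v$.
\end{proof}

In this situation we define the \emph{Gromov products}
\begin{align*}
(\xi|\eta)=-\tfrac12\inf_X\,(b_\xi+b_\eta), \qquad (\xi|\eta)_x=(\xi|\eta)+\tfrac12\big(b_\xi(x)+b_\eta(x)\big).
\end{align*}
For $\xi \neq \eta$ the infimum is attained on the geodesic joining $\xi$ and $\eta$. So $(\xi|\eta)_x \geq 0$, with equality when $x$ lies on that geodesic. The function $(\xi|\eta)$ is lower semicontinuous and infinite on the diagonal, so
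\begin{align}
\label{eq:blowup}
(\xi|\eta) \rightarrow \infty \text{ as } (\xi,\eta) \text{ approaches the diagonal.}
\end{align}
For $\sigma \in \Gamma$ we have
\begin{align}
\label{eq:equivariant}
(\sigma\xi|\sigma\eta)=(\xi|\eta)+\tfrac12\big(b_\xi(\sigma^{-1}o)+b_\eta(\sigma^{-1}o)\big).
\end{align}

\section{The boundary is analytic}
\label{sec:boundary}

In this section and the next we assume the hypotheses of Proposition~\ref{prop:rank_one}. If $v$ is recurrent, then $v^+$ lies in the limit set of $\Gamma$. So the limit set is all of $\partial X$, and $\Gamma$ is a nonelementary discrete group of isometries of a proper Gromov hyperbolic space. Such a group acts minimally on its limit set and contains a loxodromic element; see for instance~\cite{Bow99}.

We need two standard properties of harmonic functions $u$ on an analytic Riemannian manifold. The constants do not depend on $u$.
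\begin{enumerate}
\item[(a)] Given a ball $K$ about $x$, there is a complex neighborhood of $x$ to which $u$ extends holomorphically, with modulus at most $C\sup_K\abs{u}$~\cite[Section 5.7]{Mor66}.
\item[(b)] Given balls $U$ and $K$, there are a ball $K'$ and $\theta \in (0,1)$ such that $\sup_K\abs{u} \leq C(\sup_U\abs{u})^\theta(\sup_{K'}\abs{u})^{1-\theta}$~\cite{ARRV09}.
\end{enumerate}
By Proposition~\ref{prop:generic} we may choose the base point $o$ so that $S_oX$ meets $\Reg$.

\begin{proposition}
\label{prop:boundary}
The function $(x,\xi) \rightarrow b_\xi(x)$ is analytic on $X \times \partial X$. Each $F_x:\partial X \rightarrow S_xX$ is an analytic diffeomorphism, with Jacobian $e^{-hb_\xi(x)}$.
\end{proposition}

\begin{proof}
Let $W \subset \partial X$ be the open cube $(-1,1)^{n-1}$ in an analytic chart, with $\overline{W} \subset \Reg$. We first prove that $b_\xi(x)$ is analytic on $X \times W$ and that $F_x$ has the stated Jacobian there.

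\emph{Step 1: analyticity.} Along a radial geodesic $x(s)$ from $o$, the vector $v=F_{x(s)}(\xi)$ solves $Dv/ds=-B(v)x'$, where $B(v)$ is extended by $B(v)v=0$. This equation is analytic as long as $v \in \Reg$. So for a small ball $U$ about $o$, both $F_x(\xi)$ and $b_\xi(x)$ are analytic on a neighborhood of $\overline{U} \times \overline{W}$. Substitute $\xi=(\cos\vartheta_1,\dots,\cos\vartheta_{n-1})$, and let $u_k(x)$, $k \in \mathbb{Z}^{n-1}$, be the Fourier coefficients of $b_\xi(x)$ in $\vartheta$. Then $\Delta u_0=h$, and $u_k$ is harmonic on $X$ for $k \neq 0$. We have $\abs{u_k(x)} \leq d(o,x)$ on $X$, and $\abs{u_k} \leq Ce^{-c\abs{k}}$ on $U$. By (b) and (a), the $u_k$ decay exponentially in $k$ on a complex neighborhood of any given point of $X$. So the Fourier series converges for $(x,\vartheta)$ in a complex neighborhood of any real point, and $b_\xi(x)$ is analytic on $X \times W$.

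\emph{Step 2: the Jacobian.} Let $j(x,\xi)$ be the Jacobian of $F_x$ at $\xi \in W$, and put $q=je^{hb_\xi(x)}$. This function is analytic and $q(o,\xi)=1$. Shrinking $U$, we may assume that $q>0$ on $U \times W$. The map $(x,\xi) \rightarrow F_x(\xi)$ pulls the Liouville form back to $j\,dx\,d\xi$, and it intertwines $\phi^\xi_t$ with $g^t$. Since $g^t$ preserves the Liouville form and $\phi^\xi_t$ has Jacobian $e^{-ht}$, we get
\begin{align}
\label{eq:q}
q(\phi^\xi_tx,\xi)=q(x,\xi).
\end{align}

Suppose that $(x,\xi) \in U \times W$ and that $F_x(\xi)$ is recurrent. Put $y_i=\phi^\xi_{t_i}x$, so that $(x_i,\xi_i):=(\sigma_iy_i,\sigma_i\xi)$ converges to $(x,\xi)$. For large $i$ both $j(y_i,\xi)$ and $j(x_i,\xi_i)$ are positive. So $\sigma_i=F_{x_i}^{-1} \circ D\sigma_i \circ F_{y_i}$ is an analytic diffeomorphism near $\xi$. Take Jacobians at $\xi$ in the identity $F_{\sigma_iy} \circ \sigma_i=D\sigma_i \circ F_y$. Since $b_{\xi_i} \circ \sigma_i-b_\xi$ is constant, we find that
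\begin{align*}
\log q(y,\xi)-\log q(\sigma_iy,\xi_i)
\end{align*}
is independent of $y$ near $y_i$. So the gradient of $\log q(\cdot,\xi)$ at $y_i$ stays bounded as $i \rightarrow \infty$. For $z \in T_xX$ orthogonal to $\nabla b_\xi$, Equation~\eqref{eq:q} and Lemma~\ref{lem:contract} now give
\begin{align*}
d\log q(z)=d\log q\big(D\phi^\xi_{t_i}z\big) \rightarrow 0.
\end{align*}
The derivative of $q$ along $\nabla b_\xi$ also vanishes, by~\eqref{eq:q}. Recurrent vectors are dense, so $q \equiv 1$ on $U \times W$. By analyticity, $q \equiv 1$ on $X \times W$.

\emph{Step 3: all directions.} By Step 2, $(x,\xi) \rightarrow F_x(\xi)$ is a local analytic diffeomorphism on $X \times W$. Since $B(F_x(\xi))$ is given by $\nabla^2b_\xi(x)$, the set $\Reg$ contains every $v$ with $v^+ \in W$. Now $\Reg$ is $\Gamma$-invariant, and $\Gamma W=\partial X$ by minimality. So $\Reg=SX$, and Steps 1 and 2 apply near every point of $\partial X$.
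\end{proof}

In particular $\Gamma$ acts on $\partial X$ by analytic diffeomorphisms. Let $\partial^2X$ be the set of pairs of distinct points of $\partial X$. It is connected, since $n \geq 3$.

\begin{corollary}
\label{cor:product}
The map $v \rightarrow (v^+,v^-)$ induces an analytic diffeomorphism from the space of geodesics to $\partial^2X$. The function $(\xi|\eta)$ is analytic on $\partial^2X$, and its mixed Hessian $\partial_\xi\partial_\eta(\xi|\eta)$ is nondegenerate.
\end{corollary}

\begin{proof}
The map is bijective by Proposition~\ref{prop:hyperbolic}. The kernel of its differential corresponds to Jacobi fields that are both stable and unstable, and these vanish because $V$ is invertible. This gives the first assertion and the analyticity of $(\xi|\eta)$.

Near a pair $(v^+,v^-)$ with $v \in S_pX$, the number $-2(\xi|\eta)$ is the critical value of $b_\xi+b_\eta$ on $H_v$ near $p$. The Hessian of this function at $p$ is $V(v)$ for $(\xi,\eta)=(v^+,v^-)$. Differentiating the critical value twice gives
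\begin{align*}
2\,\partial_\xi\partial_\eta(\xi|\eta)(\dot\xi,\dot\eta)=\ip{V(v)^{-1}DF_p(\dot\xi),DF_p(\dot\eta)},
\end{align*}
which is nondegenerate by Proposition~\ref{prop:boundary}.
\end{proof}

\section{The M\"obius group}
\label{sec:group}

Let $\gL$ be the space of analytic vector fields $Z$ on $\partial X$ such that
\begin{align}
\label{eq:killing}
Z^\xi(\xi|\eta)+Z^\eta(\xi|\eta)=c(\xi)+c(\eta)
\end{align}
for some analytic function $c$ on $\partial X$. Here the superscript indicates the variable being differentiated. This is a Lie algebra, and it is $\Gamma$-invariant by~\eqref{eq:equivariant}. The mixed Hessian in Corollary~\ref{cor:product} defines a pseudo-Riemannian metric on $\partial^2X$, for which $(Z,Z)$ is a Killing field. So $\gL$ is finite dimensional. Since $\partial X$ is compact, $\gL$ integrates to a connected Lie group $G$ acting effectively on $\partial X$~\cite{Pal57}.

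\begin{lemma}
\label{lem:field}
There is $Z \in \gL$ with two zeros $\xi_+$ and $\xi_-$ such that $DZ(\xi_+)$ has negative eigenvalues, $DZ(\xi_-)$ has positive eigenvalues, and every trajectory in $\partial X \setminus \{\xi_-\}$ converges to $\xi_+$.
\end{lemma}

\begin{proof}
Let $\sigma \in \Gamma$ be loxodromic, with attracting and repelling fixed points $\xi_+$ and $\xi_-$. It translates the geodesic joining them by some $\ell>0$. By Corollary~\ref{cor:product}, the geodesics issuing from $\xi_-$ give an analytic identification of $\partial X \setminus \{\xi_-\}$ with a horosphere centered at $\xi_-$. Under this identification $\sigma^k$ becomes $\sigma^k \circ \phi^{\xi_-}_{k\ell}$. By Lemma~\ref{lem:contract}, the eigenvalues of $D\sigma(\xi_+)$ have modulus less than one. The same holds for $D\sigma^{-1}(\xi_-)$.

We use the Poincar\'e--Dulac normal form of an analytic contraction; see~\cite{Ber06}. (For a real map the change of coordinates can be taken real.) It gives analytic coordinates $s=(s_i)$ centered at $\xi_+$ and weights $\lambda_i>0$ with the following properties. If $s_j$ is assigned the degree $\lambda_j$, then $s_i \circ \sigma$ is a homogeneous polynomial of degree $\lambda_i$. On the span of the coordinates of weight $\lambda_i$, the linear part of $\sigma$ has eigenvalues of modulus $e^{-\lambda_i}$. Choose coordinates $u=(u_j)$ and weights $\mu_j$ in the same way for $\sigma^{-1}$ at $\xi_-$. Then $\sigma$ preserves the vector fields
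\begin{align*}
Z_+=-\sum_i\lambda_is_i\frac{\partial}{\partial s_i}, \qquad Z_-=\sum_j\mu_ju_j\frac{\partial}{\partial u_j}.
\end{align*}
Using the powers of $\sigma$, extend $Z_+$ to $\partial X \setminus \{\xi_-\}$ and $Z_-$ to $\partial X \setminus \{\xi_+\}$ as $\sigma$-invariant analytic vector fields.

Near $(\xi_+,\xi_-)$ consider the analytic function
\begin{align*}
f(\xi,\eta)=(\xi|\eta)-(\xi|\xi_-)-(\xi_+|\eta)+(\xi_+|\xi_-).
\end{align*}
By~\eqref{eq:equivariant}, $f(\sigma\xi,\eta)=f(\xi,\sigma^{-1}\eta)$. Split the Taylor series of $f$ into polynomials $f_{\alpha\beta}$, homogeneous of weighted degree $\alpha$ in $s$ and $\beta$ in $u$. Each $f_{\alpha\beta}$ satisfies the same identity. On the finite dimensional space of such polynomials, substituting $\sigma$ in the first variable and substituting $\sigma^{-1}$ in the second are commuting linear maps. They are block triangular with respect to the ordinary degree, so their eigenvalues have modulus $e^{-\alpha}$ and $e^{-\beta}$ respectively. Hence $f_{\alpha\beta}=0$ unless $\alpha=\beta$, and so $Z_+^\xi f+Z_-^\eta f=0$. This says that
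\begin{align}
\label{eq:two_fields}
Z_+^\xi(\xi|\eta)+Z_-^\eta(\xi|\eta)=c_+(\xi)+c_-(\eta),
\end{align}
where $c_+(\xi)=Z_+^\xi(\xi|\xi_-)$ and $c_-(\eta)=Z_-^\eta(\xi_+|\eta)$. By analytic continuation, \eqref{eq:two_fields} holds on the connected set $\{\xi \neq \xi_-,\ \eta \neq \xi_+,\ \xi \neq \eta\}$.

Suppose that $Z_+(\zeta) \neq Z_-(\zeta)$ for some $\zeta \neq \xi_\pm$. Let $\xi(t)$ and $\eta(t)$ be the trajectories of $Z_+$ and $Z_-$ starting at $\zeta$. For small $t>0$ they are distinct, and $(\xi(t)|\eta(t))$ has bounded derivative by~\eqref{eq:two_fields}. This contradicts~\eqref{eq:blowup} as $t \rightarrow 0$. So $Z_+$ and $Z_-$ glue to an analytic vector field $Z$ on $\partial X$.

The left side of~\eqref{eq:two_fields} is now symmetric, so $c_+-c_-$ is constant. After adding opposite constants to them, $c_+$ and $c_-$ glue to a function $c$ satisfying~\eqref{eq:killing}. Thus $Z \in \gL$. Finally, the basin of $\xi_+$ under $Z$ is a $\sigma$-invariant neighborhood of $\xi_+$, so it contains $\partial X \setminus \{\xi_-\}$.
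\end{proof}

\begin{proposition}
$G$ acts transitively on $\partial^2X$.
\end{proposition}

\begin{proof}
The set of points whose $G$-orbit has the least dimension is closed and $\Gamma$-invariant. By minimality it is all of $\partial X$, so the orbits are the leaves of a foliation. Take a foliation chart at $\xi_+$. A trajectory of $Z$ starting near $\xi_+$ remains in this chart, hence in one plaque, and converges to $\xi_+$. So the plaque through $\xi_+$ is a neighborhood of $\xi_+$. Thus all orbits are open, and $G$ is transitive on $\partial X$.

For $Z' \in \gL$ we have $[Z,Z'](\xi_\pm)=-DZ(\xi_\pm)Z'(\xi_\pm)$. Let $\mathfrak{n} \subset \gL$ be the sum of the generalized eigenspaces of $\operatorname{ad}Z$ whose eigenvalues have positive real part. Evaluation maps $\gL$ onto $T_{\xi_+}\partial X$. By Lemma~\ref{lem:field} it therefore maps $\mathfrak{n}$ onto $T_{\xi_+}\partial X$, while every element of $\mathfrak{n}$ vanishes at $\xi_-$. So the orbit of $\xi_+$ under the stabilizer of $\xi_-$ is open. This orbit is invariant under the flow of $Z$, so it equals $\partial X \setminus \{\xi_-\}$.
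\end{proof}

We can now apply the classification of two-transitive Lie groups, which is due to Tits. We state the case that we need.

\begin{theorem}\cite[Theorem 3.3]{Kra03}
Suppose a connected Lie group $G$ acts effectively and two-transitively on a sphere of dimension at least two. Then $G$ is the identity component of the isometry group of a rank one symmetric space $Y$ of noncompact type, and the sphere is equivariantly homeomorphic to $\partial Y$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:rank_one}, assuming Theorem~\ref{thm:moebius}]
Identify $\partial X$ with $\partial Y$. Let $(\xi|\eta)^Y$ be the Gromov product of $Y$ at a base point $y_0$. Take an Iwasawa decomposition $G=KAN$ in which $K$ fixes $y_0$, and let $\xi_0 \in \partial Y$ be the fixed point of $AN$.

Integrating~\eqref{eq:killing} shows that, for $f \in G$,
\begin{align*}
(f\xi|f\eta)-(\xi|\eta)=c(f,\xi)+c(f,\eta).
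\end{align*}
The function $c$ is determined by this identity, as one sees by using three points, and it is continuous. Averaging over $K$ gives a $K$-invariant function
\begin{align*}
\kappa(\xi,\eta)=\int_K(k\xi|k\eta)\,dk=(\xi|\eta)+a_0(\xi)+a_0(\eta)
\end{align*}
with $a_0$ continuous. So $\kappa(f\xi,f\eta)-\kappa(\xi,\eta)=c_\kappa(f,\xi)+c_\kappa(f,\eta)$, where $c_\kappa$ is continuous, vanishes on $K \times \partial X$, and satisfies
\begin{align*}
c_\kappa(ff',\xi)=c_\kappa(f,f'\xi)+c_\kappa(f',\xi).
\end{align*}
Since $K$ is transitive on $\partial Y$ and $G=KAN$, such a cocycle is determined by the homomorphism $c_\kappa(\cdot,\xi_0):AN \rightarrow \RR$. The commutator subgroup of $AN$ is $N$, so these homomorphisms form a one dimensional space. The cocycle associated with $(\xi|\eta)^Y$ has the same properties and is nonzero. Hence $\kappa-\tau(\cdot|\cdot)^Y$ is $G$-invariant for some $\tau \in \RR$, and therefore constant. By~\eqref{eq:blowup}, $\tau>0$. This proves~\eqref{eq:moebius}, and Theorem~\ref{thm:moebius} applies.
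\end{proof}

\section{Proof of Theorem~\ref{thm:moebius}}

Scale $Y$ so that its maximal sectional curvature is $-1$, and then scale $X$ so that $\tau=1$. By~\eqref{eq:moebius}, the function $e^{-4(\xi|\eta)}$, taken to be zero on the diagonal, is continuous on $\partial X \times \partial X$.

\begin{lemma}
\label{lem:span}
For each $x \in X$, the function $\eta \rightarrow e^{2b_\eta(x)}$ lies in the closed linear span in $C(\partial X)$ of the functions $\eta \rightarrow e^{-4(\xi|\eta)}$, $\xi \in \partial X$.
\end{lemma}

\begin{proof}
Let $\mu$ be a finite signed measure that annihilates all the functions $e^{-4(\xi|\cdot)}$. Let $\nu$ be the round measure on $S_oX$, and put
\begin{align*}
u(x)=\int e^{2b_\eta(x)}d\mu(\eta), \qquad u_0(x)=\int e^{2b_\eta(x)}d\nu(\eta).
\end{align*}
By the Hahn--Banach theorem it is enough to show that $u \equiv 0$. Both $u$ and $u_0$ are eigenfunctions of $\Delta$ with eigenvalue $2(2+h)$.

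The function $b_\eta(\gamma_\xi(t))-t=(b_\xi+b_\eta)(\gamma_\xi(t))$ is nonincreasing in $t$. Its limit is $-2(\xi|\eta)$. This is clear if $\eta=\xi$, and otherwise it holds because $\gamma_\xi$ approaches the geodesic from $\eta$ to $\xi$. By Dini's theorem,
\begin{align*}
e^{-2t}e^{2b_\eta(\gamma_\xi(t))} \rightarrow e^{-4(\xi|\eta)}
\end{align*}
uniformly in $(\xi,\eta)$. So as $x \rightarrow \infty$, the function $e^{-2d(o,x)}u(x)$ tends to zero, while $e^{-2d(o,x)}u_0(x)$ is bounded below by a positive constant. Thus $u/u_0$ tends to zero at infinity. It satisfies
\begin{align*}
\Delta(u/u_0)+2\ip{\nabla\log u_0,\nabla(u/u_0)}=0,
\end{align*}
so it vanishes by the maximum principle.
\end{proof}

We need one fact about $Y$. For $y \in Y$ identify $\partial Y$ with $S_yY$.

\begin{lemma}
\label{lem:odd}
For $v,w \in S_yY$ we have $e^{-4(v|w)^Y_y}-e^{-4(v|-w)^Y_y}=-\ip{v,w}$.
\end{lemma}

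\begin{proof}
Consider first the ball model of the complex hyperbolic plane with curvature in $[-4,-1]$. Let $y=0$ and let $H$ be the Hermitian product. Then
\begin{align*}
\cosh^2d(z,z')=\frac{\abs{1-H(z,z')}^2}{(1-\abs{z}^2)(1-\abs{z'}^2)},
\end{align*}
which gives $e^{-4(v|w)^Y_y}=\abs{1-H(v,w)}^2/4$. The identity follows. The real hyperbolic plane of curvature $-1$ is totally geodesic in this space, which settles the case of constant curvature. In every other $Y$, any two vectors at $y$ are tangent to a totally geodesic complex hyperbolic plane. This is the $SU(2,1)$-reduction~\cite[Chapter IX, Section 3]{Hel78}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moebius}]
Let $b^Y_\xi$ be the Busemann functions of $Y$, normalized at the base point $y_0$ of $(\xi|\eta)^Y$. Fix $x \in X$. For $y \in Y$ put
\begin{align*}
q_y(\xi)=\exp\big(2b_\xi(x)+4a(\xi)-2b^Y_\xi(y)\big).
\end{align*}
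Then~\eqref{eq:moebius} becomes
\begin{align}
\label{eq:compare}
e^{-4(\xi|\eta)^Y_y}=e^{-4(\xi|\eta)_x}\,q_y(\xi)\,q_y(\eta).
\end{align}
Multiplication by $e^{4a(\eta)-2b^Y_\eta(y)}$ takes $e^{-4(\xi|\eta)}$ to a multiple, depending on $\xi$, of $e^{-4(\xi|\eta)^Y_y}$. So by Lemma~\ref{lem:span}, $q_y$ lies in the closed span of the functions $e^{-4(\xi|\cdot)^Y_y}$. By Lemma~\ref{lem:odd} there is $z \in T_yY$ such that
\begin{align}
\label{eq:linear}
q_y(w)-q_y(-w)=\ip{z,w} \qquad (w \in S_yY).
\end{align}

The function $m(y)=\min q_y$ is continuous and positive. It tends to zero at infinity, because $\max_\xi b^Y_\xi(y)=d(y,y_0)$. Choose $y$ at which $m$ is largest. Then some minimum point $w$ of $q_y$ satisfies $\ip{z,w} \geq 0$. Otherwise, moving $y$ slightly in the direction $-z$ would increase $q_y$ near all of its minimum points, and so would increase $m$.

For this $w$, Equation~\eqref{eq:linear} gives $q_y(-w)=q_y(w)=m(y)$. Apply~\eqref{eq:compare} to the pair $(w,-w)$. Its left side is $1$ and $(w|-w)_x \geq 0$, so $m(y) \geq 1$. Next let $\xi$ be arbitrary, and let $\eta$ be the other endpoint of the geodesic of $X$ from $\xi$ through $x$. Then $(\xi|\eta)_x=0$, so~\eqref{eq:compare} gives $q_y(\xi)q_y(\eta) \leq 1$. Both factors are at least $1$. Hence $q_y \equiv 1$.

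We have found for each $x \in X$ a point $\Psi(x) \in Y$ with
\begin{align*}
b^Y_\xi(\Psi(x))=b_\xi(x)+2a(\xi) \qquad (\xi \in \partial X).
\end{align*}
By~\eqref{eq:distance}, applied in $X$ and in $Y$, the map $\Psi$ preserves distances. Its image is closed since $X$ is complete. It is open by invariance of domain, since $X$ and $Y$ have homeomorphic boundaries and hence equal dimension. So $\Psi$ is an isometry of $X$ onto $Y$.
\end{proof}

This completes the proof of Proposition~\ref{prop:rank_one}, and with it the proof of Theorem~\ref{thm:main}.

\end{document}
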